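\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\Rem}{\operatorname{rem}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\insB}{\xleftarrow{\mathrm{B}}}
\newcommand{\insA}{\xleftarrow{A\mathrm{II}}}


\title{Berele row-insertion via column-insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E10; Secondary 17B37}
\keywords{Berele row-insertion, column-insertion, symplectic tableau, quantum symmetric pair}

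\begin{document}

\begin{abstract}
  Watanabe proved that the row-insertion attached to the quantum symmetric pairs of type $A\mathrm{II}$ is the Berele row-insertion.
  We give a short proof directly from the definitions of the two algorithms.
  An induction on the number of columns replaces the Knuth equivalence, the rectification, and the reverse rectification used in the original proof.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Two row-insertions for symplectic tableaux}
King's symplectic tableaux \cite{Kin76} index bases of the finite-dimensional irreducible $\mathfrak{sp}_{2n}$-modules.
When a letter $x$ is row-inserted into a symplectic tableau $T$, the result $T \leftarrow x$ may fail to be symplectic.
There are two known remedies.

Berele \cite{Ber86} interrupts the insertion when the failure is about to occur, cancels two letters, and slides the resulting hole out of the tableau.
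This gives a symplectic tableau $T \insB x$.

Watanabe \cite{Wat25} completes the insertion and corrects it afterwards:
\[
  T \insA x := P(T \leftarrow x).
\]
The map $P$ was introduced in \cite{Wat23} to describe the branching rule for the quantum symmetric pairs of type $A\mathrm{II}$.
It repeatedly deletes certain letters from the first column and column-inserts the surviving ones into the other columns.
Its combinatorics has been studied further by Azenhas \cite{Aze26}.

\subsection{Results}
We give a simpler proof of the main theorem of \cite{Wat25}, which states that
\[
  T \insA x = T \insB x
\]
for every symplectic tableau $T$ and every letter $x$ (Theorem \ref{thm: main}).
In \cite[\S 6]{Wat25}, this identity is the key to lifting the correspondences of Berele and of Kobayashi--Matsumura \cite{KoMa25} to isomorphisms of modules.

The original proof shows that the row-words of the two sides are Knuth equivalent.
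For this purpose, it develops the rectification and the reverse rectification of tableaux with arbitrarily many holes, together with their compatibility with the Knuth equivalence \cite[\S\S 2.3, 3.4, 3.5]{Wat25}.
It also relies on the fact that Berele's output is a symplectic tableau, and on the description of the symplectic tableaux as fixed points in \cite[Corollary 4.3.8]{Wat23}.

We take none of these as input.
Instead, we observe that Berele's sliding and Watanabe's column-insertion do the same thing in each column: the one entry that slides out of a column to the left is the one entry that is not bumped out of it to the right (Proposition \ref{prop: sl}).
The only theorem on tableaux that our proof needs is that Schensted's row- and column-insertions preserve semistandardness.

\subsection{Earlier work}
The two elementary computations on the first column (Lemmas \ref{lem: cancel} and \ref{lem: red}) are essentially those of \cite[Lemma 4.1.2 and the proof of Theorem 5.4.3]{Wat25}; we prove them in full.
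As a statement, Proposition \ref{prop: sl} is the one-hole case of \cite[Corollary 3.5.9]{Wat25}, and an instance of the classical principle that sliding and bumping compute the same product of tableaux \cite[Chapters 1, 2]{Ful97}.
The bumping routes of letters taken from the first column were analyzed, for another purpose, in \cite[\S 2.6]{Wat23}.
Our contribution is the direct comparison with the sliding, which makes the general theory unnecessary.

\subsection{Organization}
Section \ref{sect: tab} compares the sliding with the column-insertion.
Section \ref{sect: ber} recalls Berele's algorithm, and Section \ref{sect: aii} recalls the map $P$ and proves the theorem.

\subsection{Notation}
Let $n$ be a positive integer, and write $[m] := \{1,\dots,m\}$.
A \emph{letter} is an element of $[2n]$.
A \emph{tableau} is a filling of a Young diagram by letters, weakly increasing along the rows and strictly increasing down the columns.
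We write $Y(i,j)$ for the entry of $Y$ in row $i$ and column $j$, with $Y(i,j) := \infty$ outside the diagram.
A \emph{column} is a strictly increasing sequence of letters.
The tableau left when the first column of $Y$ is removed is denoted by $Y^-$.

\section{Semistandard tableaux}\label{sect: tab}
In this section, we express the sliding of a hole in the first column as a sequence of column-insertions.

\subsection{Row-insertion and column-insertion}
When a letter $y$ enters a row, it replaces the leftmost entry greater than $y$, and that entry is \emph{bumped} into the next row.
If there is no such entry, then $y$ is appended to the row and the process ends.
Letting $y$ enter the first row of a tableau $S$, we obtain $S \leftarrow y$.

The column-insertion $y \to S$ is defined in the same way with columns in place of rows, except that a letter $y$ replaces the topmost entry greater than or equal to $y$.
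Both $S \leftarrow y$ and $y \to S$ are tableaux \cite[\S\S 1.1, A.2]{Ful97}.

For a column $\mathbf{c} = (c_1,\dots,c_p)$, set
\[
  \mathbf{c} * S := c_p \to ( \cdots \to (c_1 \to S) \cdots ).
\]
What happens in a column of $S$ depends only on the sequence of letters that enter it.
Hence, if the letters bumped from the first column form, in the order of bumping, a column $\mathbf{e}$, then
\begin{equation}\label{eq: peel}
  (\mathbf{c} * S)^- = \mathbf{e} * S^-.
\end{equation}

\subsection{Sliding}
\begin{defi}
  Let $Y$ be a tableau and $r \geq 1$.
  Erase the $(r,1)$-entry, leaving a hole.
  As long as there is an entry immediately below or immediately to the right of the hole, move the smaller of these into the hole, choosing the lower one in case of a tie.
  Finally, discard the hole and call the resulting filling $\Sl_r(Y)$.
  If $Y$ has fewer than $r$ rows, we set $\Sl_r(Y) := Y$.
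\end{defi}

\begin{prop}\label{prop: sl}
  Let $Y$ be a tableau with first column $\mathbf{a} = (a_1,\dots,a_l)$, and let $r \geq 1$.
  Let $\mathbf{c}$ be $\mathbf{a}$ with $a_r$ omitted, where $\mathbf{c} = \mathbf{a}$ if $r > l$.
  Then,
  \[
    \Sl_r(Y) = \mathbf{c} * Y^-.
  \]
  In particular, $\Sl_r(Y)$ is a tableau, and $Y = \mathbf{a} * Y^-$.
\end{prop}
\begin{proof}
  We use induction on the number of columns, the empty tableau being trivial.
  Write $\mathbf{c} = (c_1,\dots,c_p)$ and $b_i := Y(i,2)$.
  Let $k$ be the least integer $k \geq r$ such that $k > p$ or $c_k > b_k$.
  For $i \in [p]$, we have $c_i = a_i \leq b_i$ if $i < r$, and $c_i = a_{i+1} \leq b_{i+1}$ if $i \geq r$.
  Together with the minimality of $k$, this gives
  \begin{equation}\label{eq: ineq}
    c_i \leq b_i \ \text{ if } i < k, \qquad c_i \leq b_{i+1} \ \text{ if } i \geq k.
  \end{equation}
  We show that both sides have the first column
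  \[
    \mathbf{d} := \begin{cases}
      (c_1,\dots,c_{k-1},b_k,c_k,\dots,c_p) & \text{ if } b_k < \infty, \\
      \mathbf{c} & \text{ if } b_k = \infty,
    \end{cases}
  \]
  and that their other columns form $\Sl_k(Y^-)$.

  \emph{Left-hand side.}
  If $r > l$, then $b_k = \infty$ and the claim is trivial.
  Otherwise, the hole at $(i,1)$ has $c_i$ below it (if $i \leq p$) and $b_i$ to its right, so it descends exactly to row $k$.
  If $b_k = \infty$, it stops there.
  If $b_k < \infty$, then $b_k$ moves into it, and the sliding continues in $Y^-$ from the box $(k,1)$.
  The claim holds in both cases.

  \emph{Right-hand side.}
  Let $c_1,\dots,c_p$ enter the first column of $Y^-$ in turn.
  Then, $c_i$ lands in row $i$ if $i < k$, and in row $i+1$ if $i \geq k$.
  Indeed, by induction on $i$, this position is still untouched when $c_i$ arrives, so by \eqref{eq: ineq} it is empty or holds an entry $\geq c_i$.
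  The position above it, if any, holds $c_{i-1}$ if $i \neq k$ and $b_k$ if $i = k$, and this entry is less than $c_i$.
  Thus, the column becomes $\mathbf{d}$.
  The $c_i$ land in all the rows in $[l] \setminus \{k\}$, from the top down, and $Y^-$ has at most $l$ rows.
  Hence, the bumped letters form the first column of $Y^-$ with its $k$-th entry omitted.
  By \eqref{eq: peel} and the induction hypothesis for $Y^-$ and $k$, we get $(\mathbf{c} * Y^-)^- = \Sl_k(Y^-)$.
\end{proof}

\section{Berele row-insertion}\label{sect: ber}
In this section, we see what the ordinary row-insertion does after the point where Berele's algorithm interrupts it.

\subsection{Symplectic tableaux and the cancellation}
A tableau is \emph{symplectic} \cite{Kin76} if, for each $i$, all the entries in row $i$ are at least $2i-1$.

\begin{defi}[{\cite[\S 2]{Ber86}; see also \cite[Definition 4.2.1]{Wat25}}]\label{def: ber}
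  Let $T$ be a symplectic tableau and $x$ a letter.
  In the computation of $T \leftarrow x$, we say that a \emph{cancellation} occurs in row $r$ if $2r-1$ bumps $2r$ from that row.
  \begin{enumerate}
    \item If no cancellation occurs, set $T \insB x := T \leftarrow x$.
    \item Otherwise, stop at the first cancellation, say in row $r$, after $2r-1$ has replaced $2r$ and before $2r$ enters the next row.
    Let $Y$ be the filling at this moment, and set $T \insB x := \Sl_r(Y)$.
  \end{enumerate}
\end{defi}

\begin{lem}\label{lem: cancel}
  In case $(1)$ of Definition $\ref{def: ber}$, the tableau $T \leftarrow x$ is symplectic.
  In case $(2)$, the filling $Y$ is a symplectic tableau whose first column $(a_1,\dots,a_l)$ has $a_r = 2r-1$.
  Moreover, $(T \leftarrow x)^- = Y^-$, and the first column of $T \leftarrow x$ is
  \begin{equation}\label{eq: a'}
    \mathbf{a}' := (a_1,\dots,a_r,2r,a_{r+1},\dots,a_l).
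  \end{equation}
\end{lem}
\begin{proof}
  Let $x_i$ be the letter entering row $i$, so that $1 \leq x_1 < x_2 < \cdots$.
  If $x_i \geq 2i-1$, then $x_{i+1} \geq 2i+1$ unless a cancellation occurs in row $i$.
  Hence, up to and including the first cancellation, all the entries in each row $i$ remain at least $2i-1$.
  This settles case (1).

  In case (2), row $r$ of $Y$ contains $2r-1$, so $a_r = 2r-1$.
  Now resume the insertion.
  Since $2r < a_{r+1} < \cdots < a_l$, each of these letters in turn takes the first box of the next row.
  This gives the description of $T \leftarrow x$.
  Finally, the rows of $Y$ are rows of $T$ or of $T \leftarrow x$, and its columns are subsequences of the columns of $T \leftarrow x$.
  Hence, $Y$ is a tableau.
\end{proof}

\section{Row-insertion of type $A\mathrm{II}$}\label{sect: aii}
In this section, we recall the map $P$ from \cite[\S\S 2.5, 2.6, 3.1]{Wat23} and prove the theorem.

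\subsection{The successor map}
For a column $\mathbf{a} = (a_1,\dots,a_l)$, write $\mathbf{a}[i] := (a_1,\dots,a_i)$.
A subset $\Rem(\mathbf{a})$ of its entries is defined recursively.
It is empty if $l \leq 1$.
If $l \geq 2$ and
\begin{equation}\label{eq: rem}
  a_l \text{ is even}, \quad a_{l-1} = a_l - 1, \quad a_l < 2l - 1 - |\Rem(\mathbf{a}[l-2])|,
\end{equation}
then $\Rem(\mathbf{a}) := \Rem(\mathbf{a}[l-2]) \cup \{a_{l-1},a_l\}$.
Otherwise, $\Rem(\mathbf{a}) := \Rem(\mathbf{a}[l-1])$.
Deleting these entries from $\mathbf{a}$, we obtain a column $\red(\mathbf{a})$.

\begin{defi}
  The \emph{successor} of a tableau $S$ with first column $\mathbf{a}$ is
  \[
    \suc(S) := \red(\mathbf{a}) * S^-.
  \]
  The first term of $S,\suc(S),\suc^2(S),\dots$ that is fixed by $\suc$ is denoted by $P(S)$.
  For a symplectic tableau $T$ and a letter $x$, set $T \insA x := P(T \leftarrow x)$.
\end{defi}

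\begin{rem}
  This is the original definition of $\suc$.
  In \cite[\S 5.3]{Wat25}, the same tableau is described by the Knuth class of its row-word, namely that of the reverse of $\red(\mathbf{a})$ followed by the column-word of $S^-$.
  The two descriptions agree because the row-word and the column-word of a tableau are Knuth equivalent, and column-inserting $y$ multiplies the Knuth class by $y$ on the left \cite[\S\S 2.3, A.2]{Ful97}.
\end{rem}

\begin{lem}\label{lem: red}
  Let $\mathbf{a} = (a_1,\dots,a_l)$ be a column with $a_i \geq 2i-1$ for all $i$.
  Then, $\red(\mathbf{a}) = \mathbf{a}$.
  If moreover $a_r = 2r-1$, and $\mathbf{a}'$ is as in \eqref{eq: a'}, then $\red(\mathbf{a}')$ is $\mathbf{a}$ with $a_r$ omitted.
\end{lem}
\begin{proof}
  The inequality in \eqref{eq: rem} fails for every prefix of $\mathbf{a}$, so these prefixes have empty $\Rem$.
  This proves the first assertion.
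  It also shows that $\mathbf{a}'[r+1]$ satisfies \eqref{eq: rem}, and that $\Rem(\mathbf{a}'[r+1]) = \{2r-1,2r\}$.

  It remains to check, by induction on $i > r$, that the prefix $\mathbf{a}'[i+1]$, which ends in $a_i$, fails \eqref{eq: rem}.
  For $i = r+1$, its next-to-last entry $2r$ is even.
  For $i \geq r+2$, the inequality would read $a_i < 2(i+1)-1-2 = 2i-1$, which is false.
\end{proof}

\subsection{Comparison of the two row-insertions}
\begin{thm}[{\cite[Theorem 5.4.3]{Wat25}}]\label{thm: main}
  For every symplectic tableau $T$ and every $x \in [2n]$, we have
  \[
    T \insA x = T \insB x,
  \]
  and this is a symplectic tableau.
\end{thm}
\begin{proof}
  A symplectic tableau $S$ with first column $\mathbf{a}$ is fixed by $\suc$, since $\suc(S) = \mathbf{a} * S^- = S$ by Lemma \ref{lem: red} and Proposition \ref{prop: sl}.
  If no cancellation occurs, then $T \leftarrow x$ is symplectic by Lemma \ref{lem: cancel}, so both sides equal $T \leftarrow x$.

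  Otherwise, let $r$ and $Y$ be as in Definition \ref{def: ber}, and let $\mathbf{c}$ be the first column of $Y$ with its $r$-th entry omitted.
  Lemmas \ref{lem: cancel} and \ref{lem: red} and Proposition \ref{prop: sl} give, in this order,
  \[
    \suc(T \leftarrow x) = \red(\mathbf{a}') * Y^- = \mathbf{c} * Y^- = \Sl_r(Y) = T \insB x.
  \]
  This tableau is symplectic, because $Y$ is and the sliding never moves an entry to a lower row.
  Hence, it is fixed by $\suc$, and so it equals $P(T \leftarrow x)$.
\end{proof}

\begin{ex}
  \ytableausetup{smalltableaux,centertableaux}
  Let $n = 3$ and $x = 2$.
  For the following $T$, a cancellation occurs in row $2$:
  \[
    T = \ytableaushort{1134,345,566}\,, \qquad
    Y = \ytableaushort{1124,335,566}\,, \qquad
    T \leftarrow 2 = \ytableaushort{1124,335,466,5}\,.
  \]
  We have $\red(1,3,4,5) = (1,5)$, and
  \[
    T \insA 2 = (1,5) * \ytableaushort{124,35,66} = \ytableaushort{1124,356,56} = \Sl_2(Y) = T \insB 2.
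  \]
  The entries $3$ and $5$ in the second row of $Y^-$ are the only ones that are never bumped, and also the only ones that slide to the left.
\end{ex}

\end{document}
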